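# Super-Galilei Invariant String Bit Theories at Finite $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two matrix field theories in 2+1 dimensions which carry the full Super-Galilei algebra at every $N_c$ and whose bits bind into closed chains. The first has a quartic supercharge, reduces to the discretized Green-Schwarz superstring at $N_c=\infty$, and has massless bound states for every $N_c$ and every bit number. The second has forces of finite range and clusters exactly. We also show that in 8+1 dimensions, if the interaction in the supercharge contains no derivatives, the full algebra forces linear equations of motion, so that chains cannot split.

## 1. Introduction

Light-cone quantization turns a relativistic system in $D$ dimensions into a Galilei invariant one in $(D-2)+1$ dimensions, with $p^+$ as its Newtonian mass. If $p^+$ comes in units of $m$, a string becomes a closed chain of non-relativistic particles, or bits [1,2]. Bits created by $N_c\times N_c$ matrix fields interact only with their neighbors in a trace when $N_c\to\infty$ [2,3], and the $1/N_c$ corrections split and join the chains.

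The Galilei algebra has two supersymmetric extensions [4]. In $\mathcal S_1\mathcal G$ a supercharge $Q$ closes on the mass. In $\mathcal S_2\mathcal G$ there is a second supercharge $R$, which closes on the Hamiltonian. The larger algebra is the one that a superstring inherits from Poincaré supersymmetry.

Bergman and Thorn [5] constructed matrix field theories in 2+1 dimensions with exact $\mathcal S_2\mathcal G$ symmetry. Closure of the algebra forced a logarithmic superpotential, which does not bind. Their harmonic model [6] does give the free superstring at $N_c=\infty$, but keeps only $\mathcal S_1\mathcal G$ at finite $N_c$. Ref. [5] ends by asking for a theory with both the superstring limit and the full algebra at all $N_c$. Bergman [7] suggested that this might require going beyond quartic supercharges.

Later work added the requirement that distant chains should not interact. All three requirements were met in 1+1 dimensions [8], where $R$ has one component and closure is automatic. Thorn [9] obtained short range forces in 2+1 dimensions for a chain at $N_c=\infty$. He also showed that a single superparticle in 8+1 dimensions admits only harmonic forces. The interacting bit supercharges of Vaman and Verlinde [10] close to linear order in the fermions, and more recent bit models [11] dispense with transverse coordinates.

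In this paper we solve the problem of Ref. [5] in 2+1 dimensions with a quartic supercharge. With a non-polynomial supercharge we obtain exact clustering together with the full algebra. In both theories we prove that chains bind at finite $N_c$. We then show that neither construction has an analog in 8+1 dimensions, whatever finite set of fields and many-body terms is allowed.

Section 2 reviews the algebra and the free chain. Section 3 presents the quartic theory, and section 4 the theory with forces of finite range. In section 5 we find their zero energy bound states. Section 6 treats 8+1 dimensions, and section 7 discusses what remains open.

## 2. The Super-Galilei Algebra and the Free Chain

We use the conventions of Ref. [5], with $V^\pm=V^1\pm iV^2$ and $z=x^1+ix^2$. The Galilei generators are $\mathbf P,\mathbf K,J,H$ and the bit number $M$. Up to hermitian conjugation, the non-vanishing brackets involving supercharges are

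$$
\begin{aligned}
&[J,Q]=-\tfrac12Q, &&[J,R]=\tfrac12R, &&[R,K^-]=-iQ,\\
&\{Q,Q^\dagger\}=mM, &&\{Q,R^\dagger\}=-\tfrac12P^-, &&\{R,R^\dagger\}=\tfrac12H .
\end{aligned}\tag{2.1}
$$

The fields come in pairs $\phi,\psi$ of opposite statistics. Since $M$ is conserved, we may work with $M$-bit wavefunctions. These are symmetric under permutations, whose action includes the usual fermionic signs. Let $\chi_k$ be the odd operator which turns bit $k$ from $\phi$ into $\psi$. Then

$$
Q=-i\sqrt m\sum_k\chi_k,\qquad R=\frac1{2\sqrt m}\sum_k\chi_k\partial_k^++R' . \tag{2.2}
$$

The interaction $R'$ is an odd, permutation invariant matrix function of the position differences. It must satisfy

$$
[J,R']=\tfrac12R',\qquad \{Q,R'\}=\{Q^\dagger,R'\}=0,\qquad R^2=0 . \tag{2.3}
$$

All brackets involving $H\equiv2\{R,R^\dagger\}$ then follow from the Jacobi identity.

As an operator, $R$ will be the closure of (2.2) on smooth functions with compact support in the region where $R'$ is smooth. Since $R^2=0$, it has a single off-diagonal block in the decomposition $\ker R\oplus(\ker R)^\perp$. Hence $R+R^\dagger$ and $H=2(R+R^\dagger)^2$ are self-adjoint [12].

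Two standard facts will justify our limits.

(i) If $R'$ is smooth everywhere, smooth functions of compact support form a core for the Dirac operator $R+R^\dagger$ [13]. They may also be required to vanish near the sets $\mathbf x_k=\mathbf x_l$, because in codimension two a logarithmic cutoff has arbitrarily small gradient norm.

(ii) If self-adjoint operators $A_n$ converge to a self-adjoint $A$ on a core of $A$, then $F(A_n)\to F(A)$ strongly for every bounded continuous $F$ [14].

Removing the center of mass from $R$ leaves a nilpotent operator $R_{\rm int}$. A zero energy bound state is a normalizable function of the relative coordinates annihilated by $R_{\rm int}$ and $R_{\rm int}^\dagger$. It has $H=\mathbf P^2/2mM$, so it is massless in the light-cone sense. These states form the space

$$
\ker R_{\rm int}\ominus\overline{\operatorname{im}R_{\rm int}}\;\cong\;\ker R_{\rm int}\big/\,\overline{\operatorname{im}R_{\rm int}} . \tag{2.4}
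$$

To prove that one exists, it is enough to find normalizable $\alpha,\beta$ with

$$
R_{\rm int}\,\alpha=0,\qquad R_{\rm int}^\dagger\,\beta=0,\qquad\langle\beta|\alpha\rangle\neq0 . \tag{2.5}
$$

Indeed $\beta$ is orthogonal to the image, so $\alpha$ has a non-zero projection on (2.4).

The discretized $D=4$ type IIB superstring of Ref. [6] has a second canonical fermion $\lambda_k$ at each site. The Green-Schwarz spinors are the combinations $i\chi_k\mp\lambda_k$. Its supercharge and Hamiltonian are

$$
R_{\rm ch}=\frac1{2\sqrt m}\sum_k\big[\chi_k\partial_k^++T_0(z_{k+1}-z_k)\lambda_k\big], \tag{2.6}
$$

$$
H_{\rm ch}=\frac1{2m}\sum_k\Big[\mathbf p_k^2+T_0^2|z_{k+1}-z_k|^2+2T_0\big((\chi_{k+1}-\chi_k)\lambda_k^\dagger+{\rm h.c.}\big)\Big]. \tag{2.7}
$$

Each wave number $r=1,\dots,M-1$ contributes two bosonic and two fermionic oscillators of energy $(2T_0/m)\sin(\pi r/M)$, and their zero point energies cancel. For $M\to\infty$ at fixed $mM$ this is the superstring spectrum with tension $T_0$.

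One ground state is a Gaussian times a polynomial in the Fourier bilinears $\chi_r\lambda_r^\dagger$, acting on the bosonic state annihilated by all $\chi_k^\dagger$ and $\lambda_k$. It is therefore cyclically symmetric. The zero modes $\sum\chi_k$ and $\sum\lambda_k^\dagger$ complete it to four massless states, of helicities $0,0,\pm\frac12$.

## 3. Matrix Fields with Two Kinds of Color

The obstruction to $R^2=0$ at finite $N_c$ comes from pairs of two-body terms which act on the same color index, since such terms do not commute. We shall arrange that their product vanishes in either order.

Let each matrix index have a *type*, 0 or 1. We introduce $N_c\times N_c$ matrices of canonical creation operators $\phi^\dagger_{st}$ and $\psi^\dagger_{st}$, with left index of type $s$ and right index of type $t$. Their hermitian conjugate matrices are $\phi_{st}$ and $\psi_{st}$. Statistics and helicity are assigned as follows:

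| | $\phi^\dagger_{s0}$ | $\psi^\dagger_{s0}$ | $\phi^\dagger_{s1}$ | $\psi^\dagger_{s1}$ |
|---|---|---|---|---|
| statistics | Bose | Fermi | Fermi | Bose |
| helicity | $0$ | $-\frac12$ | $+\frac12$ | $0$ |

Let $\rho=\sum_t(\phi^\dagger_{0t}\phi_{1t}+\psi^\dagger_{0t}\psi_{1t})$. The second-quantized supercharges are

$$
\begin{aligned}
\mathcal Q={}&-i\sqrt m\sum_{s,t}\int d\mathbf x\,\operatorname{Tr}\psi^\dagger_{st}\phi_{st},\\
\mathcal R={}&\frac1{2\sqrt m}\sum_{s,t}\int d\mathbf x\,\operatorname{Tr}\psi^\dagger_{st}\partial^+\phi_{st}\\
&+\frac{T_0}{2N_c\sqrt m}\sum_s\int d\mathbf x\,d\mathbf y\,(y^+-x^+)\operatorname{Tr}\big[\phi^\dagger_{s0}(\mathbf x)\rho(\mathbf y)\phi_{s1}(\mathbf x)-\psi^\dagger_{s0}(\mathbf x)\rho(\mathbf y)\psi_{s1}(\mathbf x)\big].
\end{aligned}\tag{3.1}
$$

All fields are in the adjoint representation of $U(N_c)$. The symmetry is in fact $U(N_c)\times U(N_c)$, with one factor for each type.

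To check the algebra we pass to wavefunctions. Let $\eta_l^{\alpha\beta}$ change the left index of bit $l$ from type 1 and color $\beta$ to type 0 and color $\alpha$. Let $\xi_k^{\alpha\beta}$ do the same to the right index of bit $k$. Then $\eta$ is even and $\xi$ is odd. The relative sign in (3.1) is the one which makes $\xi_k$ anticommute with $\chi_k$ and $\chi_k^\dagger$. The interaction is

$$
R'=\frac{T_0}{2\sqrt m}\sum_{k\ne l}(z_l-z_k)\Lambda_{kl},\qquad
\Lambda_{kl}=\frac1{N_c}\sum_{\alpha,\beta}\xi_k^{\alpha\beta}\eta_l^{\alpha\beta}. \tag{3.2}
$$

The type of an index can be lowered only once. Thus the product of two $\xi$'s on the same bit is zero, and so is the product of two $\eta$'s. Each $\xi$ commutes with each $\eta$, since they act on different indices. It follows that

$$
\Lambda_{kl}\Lambda_{kl'}=\Lambda_{kl}\Lambda_{k'l}=0,\qquad
\{\Lambda_{kl},\Lambda_{k'l'}\}=\{\Lambda_{kl},\chi_j\}=\{\Lambda_{kl},\chi_j^\dagger\}=0 \tag{3.3}
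$$

for all values of the labels.

Hence $R'^2=0$, and $R'$ anticommutes with $Q$ and $Q^\dagger$. It anticommutes with the free part of $R$ because $\partial^+z=0$. Its spin is $1-\frac12$. This verifies (2.3), so *the charges (3.1) generate $\mathcal S_2\mathcal G$ on the whole Fock space, for every $N_c\geq1$.*

Define $\mu_k=\sum_{l\neq k}(\Lambda_{lk}-\Lambda_{kl})$. Then $\sum\mu_k=0$, and the sum over pairs in (3.2) equals $\sum z_k\mu_k$. The Hamiltonian is

$$
H=\frac1{2m}\Big[\sum_k\mathbf p_k^2+T_0^2\sum_{k,l}z_k\bar z_l\{\mu_k,\mu_l^\dagger\}+2T_0\sum_k(\chi_k\mu_k^\dagger+\mu_k\chi_k^\dagger)\Big], \tag{3.4}
$$

which contains at most three-body terms.

We now restrict to singlets of $U(N_c)\times U(N_c)$. They are spanned by products of traces in which only indices of equal type are contracted. Let $|s\rangle_{kl}$ be the normalized contraction, in type $s$, of the right index of bit $k$ with the left index of bit $l$. We call it a *bond*. Apart from the fermionic sign attached to bit $k$,

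$$
\Lambda_{kl}=|0\rangle_{kl}\langle1|_{kl}. \tag{3.5}
$$

The singlets are spanned by the states $|\sigma,n\rangle=\prod_k|n_k\rangle_{k,\sigma(k)}$, with $n_k=0,1$. Each cycle of the permutation $\sigma$ is a closed chain. The overlap of two such states vanishes unless all index types agree. In that case it equals

$$
g_{\sigma\sigma'}=N_c^{\,c(\sigma^{-1}\sigma')-M},
$$

where $c$ counts cycles. Summing a row gives

$$
\|g-1\|\le\epsilon\equiv\prod_{j=1}^{M-1}\Big(1+\frac j{N_c}\Big)-1 , \tag{3.6}
$$

and $\epsilon=O(M^2/N_c)$ for $N_c\gg M^2$. The states are linearly independent for $N_c\ge M$, as one sees by giving all bonds different colors.

Let $\lambda_k$ lower the label $n_k$, with the fermionic sign of bit $k$. Then (3.5) gives the exact formulas

$$
\Lambda_{k,\sigma(k)}|\sigma,n\rangle=\lambda_k|\sigma,n\rangle,\qquad
\Lambda_{k,\sigma(j)}|\sigma,n\rangle=\frac{n_j}{N_c}\,\lambda_k|\sigma\circ(kj),n\rangle\quad(j\ne k). \tag{3.7}
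$$

As $N_c\to\infty$ at fixed $M$, the basis becomes orthonormal and only the first formula contributes. Thus $R$ tends to the sum of the operators (2.6) over the cycles of $\sigma$. By (i) and (ii), *$e^{-iHt}$ converges strongly to the evolution of free discretized superstrings.* The type of a bond has become the occupation number of the second Green-Schwarz fermion, so the chain has no unwanted degrees of freedom.

The second formula in (3.7) splits one chain or joins two. To see that this is a real interaction, consider states made only of $\psi_{00}$ bits. They form an invariant sector, in which

$$
H=\frac1{2m}\Big[\sum_k\mathbf p_k^2+T_0^2\sum_{k\neq l}|z_l-z_k|^2\,\mathcal P_{kl}\Big],\qquad\mathcal P_{kl}=|0\rangle_{kl}\langle0|_{kl}. \tag{3.8}
$$

This is the usual quartic bit Hamiltonian [2], with a harmonic potential.

Orthonormalize the trace basis with $g^{-1/2}$. To order $1/N_c$, the off-diagonal entries of $\mathcal P_{kl}$ connect permutations which differ by a transposition. They equal $1/2N_c$ if exactly one of the two contains the bond $(k,l)$, and vanish otherwise. The matrix element of the potential between $\sigma$ and $\sigma\circ(kj)$ is therefore

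$$
\frac{T_0^2}{4mN_c}\sum_{p=k,j}\ \sum_{q=\sigma(k),\sigma(j)}|z_q-z_p|^2+O(N_c^{-2}). \tag{3.9}
$$

It does not vanish where the two diagonal potentials cross, so a change of basis cannot remove it.

## 4. Forces of Finite Range

The interaction (3.2) grows with distance, which is a drawback for scattering [8,9]. We now construct a theory without this feature. Conjugation by a non-unitary operator preserves nilpotency [15], and Thorn [9] used this to deform the chain (2.6). We shall conjugate the supercharge of *free* bits, which is nilpotent at every $N_c$. The bonds will come from a singularity of the conjugating operator.

We return to a single kind of color, with four adjoint fields. The four states of a bit are generated from a spinless boson by $\chi$ and a second fermion $\nu^\dagger$, both of helicity $-\frac12$. Put $n_k=\nu_k^\dagger\nu_k$ and fix a length $\ell$. The one-body operator

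$$
R_f=\frac1{2\sqrt m}\sum_k\big(\chi_k\partial_k^++T_0\ell\,\nu_k\big) \tag{4.1}
$$

satisfies (2.3). It describes free bits of rest energy $T_0^2\ell^2/2m$.

Choose a smooth function $v$ with $0<v(r)\le\ell$ for $r>0$, such that $v(r)=r$ for $r\le\ell/2$ and $v(r)=\ell$ for $r\ge2\ell$. Define

$$
f_{kl}=\frac{\ell^2}{v(|z_l-z_k|)^2}-1\ \ge0 .
$$

As before, $\mathcal P_{kl}$ projects on the bond from $k$ to $l$. Let $\mathcal B$ run over all sets of ordered pairs $(k,l)$, $k\neq l$, in which no two pairs have the same first entry or the same second entry. The empty set is included. The supercharge is

$$
R=G^{1/2}R_f\,G^{-1/2},\qquad G=\sum_{\mathcal B}\prod_{(k,l)\in\mathcal B}f_{kl}\,n_k\mathcal P_{kl}. \tag{4.2}
$$

The projectors in each product act on different indices, so every term of $G$ is non-negative. Hence $G\ge1$ for all $N_c$ and $M$, and $G^{\pm1/2}$ is smooth away from coincident points. Moreover $G$ commutes with permutations, color rotations, $\mathbf P,\mathbf K,J,Q$ and $Q^\dagger$. Thus $R$ has the form (2.2) and satisfies (2.3). In second-quantized language it is a series of many-body terms, of which finitely many act on any $M$-bit state.

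Suppose the bits form two groups $A$ and $B$, with every distance between the groups greater than $2\ell$. No pair which joins the groups contributes to (4.2), so $G=G_AG_B$. On wavefunctions supported in this region,

$$
R=R_A+R_B,\qquad H=H_A+H_B . \tag{4.3}
$$

This is the clustering condition of Ref. [8], and here it holds in every color sector. *The theory (4.2) has the full $\mathcal S_2\mathcal G$ symmetry and exact clustering for every $N_c\geq1$.*

On singlets, $\mathcal P_{kl}\to\delta_{l,\sigma(k)}$ as $N_c\to\infty$. A cycle of length one remains a free bit. For a longer chain write $\zeta_k=z_{k+1}-z_k$ and $v_k=v(|\zeta_k|)$. Then $G$ tends to

$$
G_\infty=\prod_k(\ell/v_k)^{2n_k},
$$

together with its derivatives, uniformly on compact sets of non-coincident points.

Now apply the single-valued unitary transformation $U=\prod_k(|\zeta_k|/\zeta_k)^{n_k}$. We have

$$
UG_\infty^{1/2}=Y\prod_k(\ell/\zeta_k)^{n_k},\qquad Y=\prod_k(|\zeta_k|/v_k)^{n_k}. \tag{4.4}
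$$

The holomorphic factor commutes with $\partial^+$ and conjugates $\ell\nu_k$ into $\zeta_k\nu_k$. Renaming $\nu_k$ as $\lambda_k$, we find for the limiting supercharge

$$
UR_\infty U^{-1}=Y\,R_{\rm ch}\,Y^{-1}. \tag{4.5}
$$

The matrix $Y$ is smooth and invertible everywhere, so the singularities have disappeared. By (i), functions supported away from coincident points form a core for $R_\infty+R_\infty^\dagger$. By (ii), the finite $N_c$ evolution converges strongly to that of (4.5).

Equation (4.5) is a short range chain of the kind found in Ref. [9]. It coincides with the superstring chain (2.6) whenever all bonds are shorter than $\ell/2$. Its evolution therefore tends to that of (2.6) as $\ell\to\infty$.

The analog of (3.8), for $\psi$ bits with all $n_k=0$, is

$$
H=\frac1{2m}\sum_k\Big[\mathbf p_k^2+T_0^2\ell^2\Big(1+\sum_{l\neq k}f_{kl}\mathcal P_{kl}\Big)^{-1}\Big]. \tag{4.6}
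$$

The potential is bounded. At order $1/N_c$ the off-diagonal entries of the $\mathcal P_{kl}$ enter with a common sign, so chains split and join in this theory as well.

## 5. Bound Chains at Finite $N_c$

The massless states of a long chain lie at the threshold for breaking into shorter chains. No energy gap protects them, and their survival at finite $N_c$ has to be proved. Throughout this section $M\ge2$, and all states are color singlets.

We begin with the quartic theory at arbitrary $N_c$. Choose a real orthonormal basis of the relative coordinates. Denote the corresponding combinations of $z_k,\chi_k,\mu_k$ by $\hat z_r,\hat\chi_r,\hat\mu_r$, with $r=1,\dots,M-1$. Let $\varphi=\exp(-\frac12T_0\sum|\hat z_r|^2)$. For a constant vector $e$,

$$
R_{\rm int}\,\varphi e=\frac{T_0\varphi}{2\sqrt m}\sum_r\hat z_r(\hat\mu_r-\hat\chi_r)e,\qquad
R^\dagger_{\rm int}\,\varphi e=\frac{T_0\varphi}{2\sqrt m}\sum_r\hat z_r^*(\hat\mu_r+\hat\chi_r)^\dagger e . \tag{5.1}
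$$

By (3.3) all the $\hat\mu_r$ and $\hat\chi_r$ anticommute. Put $\omega=\prod_r\hat\mu_r$, and let $\Omega$ be a constant symmetric singlet containing no $\psi$ bits. The states

$$
\alpha=\varphi\prod_r(\hat\mu_r-\hat\chi_r)\,\omega^\dagger\Omega,\qquad
\beta=\varphi\Big[\prod_r(\hat\mu_r+\hat\chi_r)\Big]^\dagger\Big[\prod_r\hat\chi_r\Big]\omega\omega^\dagger\Omega \tag{5.2}
$$

satisfy the first two conditions of (2.5).

Under a permutation, each product over $r$ is multiplied by the sign of the permutation. There are two such products in $\alpha$ and four in $\beta$, so both states have the correct statistics. Since $(\hat\mu_r+\hat\chi_r)(\hat\mu_r-\hat\chi_r)=2\hat\chi_r\hat\mu_r$,

$$
\langle\beta|\alpha\rangle=\pm2^{M-1}\|\varphi\|^2\,\|\omega\omega^\dagger\Omega\|^2 . \tag{5.3}
$$

A bound state therefore exists if $\omega^\dagger\Omega\ne0$.

Expand $\omega$ in products of $M-1$ operators $\Lambda_{kl}$. The coefficient of a product is the determinant of the corresponding linear forms $z_l-z_k$. It is non-zero precisely when the pairs form a spanning tree. By (3.3), the only trees which survive are directed paths. Hence

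$$
\omega=C_M\sum_{\pi\in S_M}\operatorname{sgn}\pi\ \Lambda_{\pi_1\pi_2}\Lambda_{\pi_2\pi_3}\cdots\Lambda_{\pi_{M-1}\pi_M},\qquad C_M\neq0 . \tag{5.4}
$$

For $s=0,1$, let $\Omega_s$ be the sum of all states $|\sigma,n\rangle$ of $\phi$ bits with $\sum n_k=s$. It is symmetric, because at most one bit is a fermion. Let $\tau_s$ be the product state of $\phi$ bits with every color equal to 1 and with types

$$
(s,1),\ (1,1),\ \dots,\ (1,1),\ (1,s).
$$

A term of (5.4) annihilates $\tau_s$ unless $\pi$ permutes only bits of type $(1,1)$. These are fermions in the same state, and their exchange sign cancels $\operatorname{sgn}\pi$. Thus $\langle\Omega_s|\omega|\tau_s\rangle$ is a non-zero multiple of

$$
\langle\Omega_s|\Lambda_{12}\cdots\Lambda_{M-1,M}|\tau_s\rangle .
$$

In the product basis, the components of $\Omega_s$ are non-negative, and those of $\Lambda_{12}\cdots\Lambda_{M-1,M}\tau_s$ have a common sign. The cycle $\sigma=(12\cdots M)$ gives a non-zero contribution to their overlap. Therefore $\omega^\dagger\Omega_s\ne0$.

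The two resulting bound states have helicity $s/2$, so they are orthogonal. Both are annihilated by $Q^\dagger$, and acting with $Q$ gives two more. *For every $N_c\ge1$ and $M\ge2$, the quartic theory has normalizable zero energy bound states of helicities $0,0,\pm\frac12$.* This includes $M\gg N_c$, where the $1/N_c$ expansion gives no control.

When $N_c\ge M$ we can say more, and treat both theories. Let $|\sigma,n)$ be the orthonormal basis of the $N_c=\infty$ theory, and $R_\infty$ its supercharge. We shall find a bounded, boundedly invertible operator $S$, commuting with permutations and translations, such that

$$
R=S\,R_\infty S^{-1}. \tag{5.5}
$$

It will also satisfy $S^\dagger S=1+O(\epsilon)$ for small $\epsilon$. The whole interaction is then carried by the inner product. The idea of generating string interactions from an overlap matrix of permutations appears in Ref. [10].

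In the quartic theory, fix the types of all indices. The contractions of the type 1 indices form a basis of the type 1 singlets, and we introduce its dual basis. Define $S|\sigma,n)$ by using the ordinary contraction for the type 0 bonds and the dual vector for the type 1 bonds.

Inserting a bond maps ordinary basis vectors to ordinary basis vectors. Its adjoint $\langle1|_{kl}$ therefore removes the bond $(k,l)$ from a dual vector which contains it, and annihilates all other dual vectors. By (3.5),

$$
\Lambda_{kl}\,S|\sigma,n)=\delta_{l,\sigma(k)}\,S\lambda_k|\sigma,n), \tag{5.6}
$$

which proves (5.5). The blocks of $S^\dagger S$ are $g_0\otimes g_1^{-1}$, where $g_s$ is the overlap matrix of the type $s$ bonds. The estimate on $S^\dagger S$ follows from (3.6).

In the finite range theory, let $I$ map $|\sigma,n)$ to the dual of the trace basis. It commutes with $R_f$, which does not act on color. Hence $S=G^{1/2}IG_\infty^{-1/2}$ satisfies (5.5) away from coincident points, and we must show that it stays bounded near them.

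Fix the positions and the $n_k$, and let $e$ be a singlet with $c_\sigma=\langle\sigma|e\rangle$. The vector $\prod_{\mathcal B}\mathcal P_{kl}\,e$ lies in the span of those $|\sigma\rangle$ which contain $\mathcal B$, and has the same overlaps $c_\sigma$ with them. Its squared norm is thus $c^\dagger g_{\mathcal B}^{-1}c$, where $g_{\mathcal B}$ is a principal submatrix of $g$. The eigenvalues of $g_{\mathcal B}$ lie between the extreme eigenvalues $g_\pm>0$ of $g$. Summing over $\mathcal B$ with the non-negative weights in (4.2) gives

$$
g_+^{-1}\,G_\infty\le I^\dagger G\,I\le g_-^{-1}\,G_\infty . \tag{5.7}
$$

So $g_+^{-1}\le S^\dagger S\le g_-^{-1}$ uniformly in the positions, and (5.5) extends to the closed operators.

The quotient (2.4) is unchanged by such a similarity transformation. The number of zero energy bound states therefore equals its value at $N_c=\infty$. There only single chains contribute, since separate chains move freely.

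The harmonic chain has four such states $\Psi_0$. For the chain (4.5), the rapidly decreasing functions $\alpha=Y\Psi_0$ and $\beta=Y^{-1}\Psi_0$ satisfy (2.5), and their pairing has rank four. We conclude that *for $N_c\ge M$ the quartic theory has exactly four massless singlet bound states, and the finite range theory has at least four.*

These states are close to single chains. For a normalized zero energy bound state $\Psi$ at $N_c=\infty$, take $\alpha=S\Psi$ and $\beta=(S^\dagger)^{-1}\Psi$. The component of $\alpha$ along $\overline{\operatorname{im}R_{\rm int}}$ is the same as that of $\alpha-\beta$. The exact bound state therefore differs from $S\Psi$ by at most $\|\alpha-\beta\|=O(M^2/N_c)$.

## 6. The Super-Galilei Algebra in 8+1 Dimensions

The critical superstring requires eight hermitian supercharges, obeying $\{R^{\dot a},R^{\dot b}\}=\frac12\delta^{\dot a\dot b}H$. With repeated indices summed, the analog of (2.2) is

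$$
2\sqrt m\,R^{\dot a}=\gamma^i_{a\dot a}\theta^a_kp^i_k+F^{\dot a}(\mathbf x_1,\dots,\mathbf x_M),\qquad\{\theta^a_k,\theta^b_l\}=\delta^{ab}\delta_{kl}. \tag{6.1}
$$

Here $F^{\dot a}$ is any odd hermitian matrix on a finite dimensional space, which carries the hermitian $\theta$'s and all other internal degrees of freedom. This space may be the space of color singlets. We assume only that $F$ is smooth on a connected open set of configurations. Thus (6.1) includes all color routings and all many-body terms. Permutation symmetry does not weaken the closure condition, since wavefunctions are locally arbitrary away from coincident points.

Thorn [9] analyzed (6.1) for one particle whose only other degree of freedom is the second Green-Schwarz spinor. Our first steps follow his. In our setting the field strength need not vanish and the spring constants are matrices. The new task is to show that all of these matrices are conserved.

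By triality, any one of the three indices of $\gamma^i_{a\dot a}$ may be used to label eight real matrices with $\Gamma_p\Gamma_q^T+\Gamma_q\Gamma_p^T=2\delta_{pq}$. We need three facts. They hold for operator valued components, and for any permutation of the three kinds of index.

(A) If $\gamma^i_{a\dot a}X_{a\dot b}+(\dot a\leftrightarrow\dot b)=2\delta_{\dot a\dot b}A^i$, then $X_{a\dot b}=\gamma^i_{a\dot b}A^i$. To see this, set $\dot a=\dot b$ and invert $\Gamma_{\dot a}$.

(B) If $X^{ij}\gamma^i_{a\dot a}\gamma^j_{b\dot b}+(\dot a\leftrightarrow\dot b)\propto\delta_{\dot a\dot b}$ for all $a,b$, then $X^{ij}\propto\delta^{ij}$. Indeed $\Gamma_{\dot a}X\Gamma_{\dot a}^T$ (no sum) is independent of $\dot a$. So $X$ commutes with all $\Gamma_{\dot b}^T\Gamma_{\dot a}$, and these act irreducibly.

(C) If $\Gamma_pX_q-\Gamma_qX'_p=\delta_{pq}Z$, then $X_q=\frac12\Gamma_q^TZ$. For $p\neq q$, multiplication by $\Gamma_q\Gamma_p^T$ gives $\Gamma_qX_q=-\Gamma_pX'_p$ (no sums). Both sides are thus independent of their labels, and the case $p=q$ fixes their value.

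Apply (A) to the terms of the anticommutator which are linear in momenta. This gives $\{\theta^a_k,F^{\dot b}\}=\gamma^i_{a\dot b}A^i_k$ with $A^i_k$ hermitian. The Jacobi identity then reads

$$
\gamma^i_{a\dot b}[\theta_l^c,A_k^i]+\gamma^i_{c\dot b}[\theta^a_k,A_l^i]=0, \tag{6.2}
$$

and (C) shows that $A$ commutes with all the $\theta$'s. Therefore

$$
2\sqrt m\,R^{\dot a}=\gamma^i_{a\dot a}\theta_k^a\Pi_k^i+W^{\dot a},\qquad\Pi^i_k=p^i_k+A^i_k, \tag{6.3}
$$

where $W$ anticommutes with the $\theta$'s.

Write $\nabla^i_kX=i[\Pi^i_k,X]$ and $B^{ij}_{kl}=i[\Pi^i_k,\Pi^j_l]$. Then

$$
\begin{aligned}
4m\{R^{\dot a},R^{\dot b}\}={}&\delta^{\dot a\dot b}\Pi^2-\tfrac i2[\theta_k^a,\theta_l^b]\gamma^i_{a\dot a}\gamma^j_{b\dot b}B^{ij}_{kl}\\
&-i\theta_k^a\big(\gamma^i_{a\dot a}\nabla_k^iW^{\dot b}+\gamma^i_{a\dot b}\nabla^i_kW^{\dot a}\big)+\{W^{\dot a},W^{\dot b}\}.
\end{aligned}\tag{6.4}
$$

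The terms of each degree in $\theta$ must separately be proportional to $\delta^{\dot a\dot b}$. Using (B) and (A), we find

$$
B^{ij}_{kl}=\delta^{ij}b_{kl},\qquad\nabla^i_kW^{\dot a}=\gamma^i_{a\dot a}\lambda_k^a,\qquad\{W^{\dot a},W^{\dot b}\}\propto\delta^{\dot a\dot b}. \tag{6.5}
$$

The Bianchi identity with vector indices $i=j\ne h$ gives $\nabla_n^hb_{kl}=0$. The hermitian matrices $b_{kl}$ thus commute with the $\Pi$'s, and hence with each other. Their joint eigenvalues are constant, and their spectral projectors are covariantly constant.

Applying (C) to the integrability condition for the second equation in (6.5) gives

$$
\nabla^j_l\lambda_k^a=\tfrac i2\gamma^j_{a\dot a}[b_{lk},W^{\dot a}]. \tag{6.6}
$$

Take the blocks of $W^{\dot a}$ and $\lambda^a_k$ between two joint eigenspaces on which the values of $b_{lk}$ differ by $\Delta_{lk}$. By (6.5) and (6.6), these matrix functions span a finite dimensional space preserved by all the $\nabla$'s. On this space $[\nabla^1_l,\nabla^1_k]=i\Delta_{lk}$. A commutator is traceless, so the blocks vanish unless $\Delta=0$.

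Hence $[b,W]=0$, and

$$
W^{\dot a}=\gamma^i_{a\dot a}x_k^i\lambda^a_k+w^{\dot a},\qquad\nabla\lambda=\nabla w=0 . \tag{6.7}
$$

Insert this in the last equation of (6.5), and separate the powers of $x$ by applying $\nabla$. Facts (B) and (A) give

$$
\{\lambda_k^a,\lambda_l^b\}=\delta^{ab}\kappa_{kl},\qquad\{\lambda_k^a,w^{\dot a}\}=\gamma^i_{a\dot a}c_k^i,\qquad\{w^{\dot a},w^{\dot b}\}=\delta^{\dot a\dot b}u . \tag{6.8}
$$

It remains to show that $\kappa$, $c$ and $u$ commute with $\lambda$ and $w$. We have $\kappa_{kl}=\{\lambda_k^b,\lambda_l^b\}$ for each fixed $b$. Choosing $b\neq a$ shows that $[\kappa_{kl},\lambda_n^a]=0$.

The commutator $[\kappa,w]$ requires positivity. For a single $k$, (6.8) has the form of the superspace constraints of ten dimensional Yang-Mills theory, which imply its field equations [16]. The following calculation is suggested by taking the trace of those equations.

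Let $\lambda^a$ be any real linear combination of the $\lambda^a_k$, with corresponding $\kappa$ and $c$. Let $\delta_a$ be the graded commutator with $\lambda^a$, and put $X'=\delta_a^2X=\frac12[\kappa,X]$ (no sum). Regarding $w$ and $c$ as columns, we have $\delta_aw=\Gamma_ac$, and hence $\delta_ac=\Gamma_a^Tw'$. With $E_{ab}=\Gamma_b\Gamma_a^T$ and $C=E_{12}E_{34}$, this gives

$$
\delta_a\delta_bw=E_{ab}w',\qquad\delta_1\delta_2\delta_3\delta_4w=Cw'' . \tag{6.9}
$$

For $a\ne b$ the matrix $E_{ab}$ is antisymmetric and squares to $-1$. The matrix $C$ is symmetric and squares to 1. It is traceless, since it anticommutes with $E_{15}$. Thus (6.8) implies $C_{\dot a\dot b}\{w^{\dot a},w^{\dot b}\}=0$.

Act on this equation with $\frac12\delta_1\delta_2\delta_3\delta_4$, and take the ordinary trace over the internal space. The sixteen terms are of three kinds:

- Eight have an odd number of $\delta$'s on each factor. They are commutators, and have zero trace.
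- Two have all the $\delta$'s on one factor. Each gives $\operatorname{Tr}w^Tw''=-\operatorname{Tr}w'^Tw'$.
- Six have two $\delta$'s on each factor. Each gives $\operatorname{Tr}w'^TE_{12}^TCE_{34}w'=-\operatorname{Tr}w'^Tw'$. The sign from reordering the $\delta$'s cancels against the total antisymmetry of $E_{ab}E_{cd}$ in four distinct labels.

The sum is $-8\operatorname{Tr}w'^Tw'=0$. Since the components of $w'$ are antihermitian, $w'=0$. The linear combination was arbitrary and $\kappa_{kl}$ is symmetric, so $[\kappa_{kl},w]=0$.

Exchanging the roles of $\lambda$ and $w$ gives $[u,w]=[u,\lambda]=0$. The Jacobi identities for $(\lambda,\lambda,w)$ and $(w,w,\lambda)$ now have the form (6.2). By (C), $[c,\lambda]=[c,w]=0$.

We have shown that $b,\kappa,c,u$ commute with $x,\Pi,\theta,\lambda,w$, and therefore with each other and with $H$. On each of their finitely many joint eigenspaces they are numbers. There all the variables have c-number brackets, and (6.4) becomes

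$$
2mH=\Pi^2+\kappa_{kl}\,\mathbf x_k\!\cdot\mathbf x_l+2\,\mathbf c_k\!\cdot\mathbf x_k+u-2i\theta^a_k\lambda^a_k-ib_{kl}\theta_k^a\theta_l^a . \tag{6.10}
$$

*Every $\mathcal S_2\mathcal G$ invariant system of the form (6.1) is a direct sum of systems with linear equations of motion.* In particular the spring constants $\kappa_{kl}$, which record which bits are bonded, are conserved up to relabeling of the bits. The free chains of Ref. [6] are allowed, but no $1/N_c$ correction of this form can make them split or join.

Singularities confined to coincident points do not change the conclusion. That set has codimension eight. Its complement is simply connected, which excludes Aharonov-Bohm fluxes. Functions vanishing near it are dense in the second Sobolev space, which excludes contact interactions.

## 7. Discussion

We have shown that the full Super-Galilei algebra at finite $N_c$ is compatible with the formation of superstring chains in 2+1 dimensions. The logarithmic superpotential of Ref. [5] is a consequence of the fields used there. If the supercharge changes the type of the color indices on which it acts, a quartic harmonic interaction is exactly nilpotent, and the massless multiplet is bound for all $N_c$ and $M$. If many-body terms are admitted, the forces can have finite range and clustering is exact.

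Several questions remain open. We do not claim clustering for the quartic theory. For the finite range theory we have proved binding only when $N_c\ge M$, and we recover the superstring spectrum by taking $\ell\to\infty$. That long chains give the same spectrum at fixed $\ell$ is expected from universality [8], but is not proved here. We have not taken the continuum limit of the splitting vertex, and since $D=4$ is not the critical dimension, Lorentz invariance would require further degrees of freedom.

In 8+1 dimensions an interacting bit theory must give up one of the assumptions of section 6. It could keep fewer supercharges, have infinitely many internal states, or have velocity dependent forces, as in the sigma models of Ref. [17]. It could also make the positions themselves matrices, as in matrix string theory [18].
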